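# Fredholm determinant and complex zeros of the partition function of the six-vertex model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The six-vertex model with domain wall boundary conditions is studied in the disordered phase at complex values of the spectral parameter. The partition function is factorized into a zero-free function with known asymptotics and the Fredholm determinant of a discrete integrable operator. It follows that zeros accumulate at every point of the physical segment, in explicit rows at distances of order $\log N/N$, unless $\Delta=\cos(\pi/n)$, $n=2,3,\dots$. For these values of $\Delta$ a fixed neighbourhood of every compact part of the segment contains no zeros for large $N$.

## 1. Introduction

The partition function $Z_N$ of the six-vertex model on an $N\times N$ lattice with domain wall boundary conditions [1] is given by Izergin's determinant [2]. Slavnov [3] rewrote it as a Fredholm determinant with a Laguerre kernel, intended for the study of large $N$. Colomo and Pronko [4] then found a kernel of integrable type built from Meixner–Pollaczek polynomials. The asymptotics itself was obtained by other means. In the disordered phase the free energy was found in [5, 6], and Bleher and Fokin [7] proved that $Z_N\sim CN^\kappa F^{N^2}$. The dependence of $C$ on the spectral parameter is given in [8]. These asymptotic results concern positive weights, although the formulas of [3, 4] hold for complex ones.

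Our aim is a Fredholm determinant whose expansion controls $Z_N$ at large $N$ in a fixed complex neighbourhood of the physical weights. Since $F$ is analytic, one might expect the formula of [7] to extend to such a neighbourhood. We prove that it does so if and only if $\Delta=\cos(\pi/n)$. For every other $\Delta\in(-1,1)$ it fails at a distance of order $\log N/N$ from the real axis, where the first of infinitely many rows of zeros appears. We find the position of each zero in these rows up to $o(1/N)$. To our knowledge, neither the complex asymptotics nor the zeros have been determined before.

The idea is as follows. Izergin's determinant is the Hankel determinant of a meromorphic weight. If the zeros of this weight are ignored, the Riemann–Hilbert problem for its orthogonal polynomials [9] is a small perturbation of the Meixner–Pollaczek one, also for complex parameters. Restoring the zeros is a linear algebraic problem, and its determinant carries all the zeros of $Z_N$. In the exceptional cases the weight has no zeros and this determinant equals one.

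Several ingredients are known. The zeros of the weight were identified in [7] as the source of the first oscillating correction. Comparison with a solvable weight is a standard device; see [10] for a recent use in this model. Sums of oscillating terms similar to ours occur for the generalized sine kernel [11], and rows of zeros arise from a similar balance of powers and exponentials in [12].

Section 2 fixes the notation. The determinant is constructed in Section 3, and its asymptotics and zeros are found in Section 4. Section 5 discusses the result. An estimate of Meixner–Pollaczek functions is proved in the Appendix.

## 2. The six-vertex model

In the disordered phase the vertex weights are
$$a=\sin(\gamma-u),\qquad b=\sin u,\qquad c=\sin\gamma,\qquad 0<\gamma<\pi,$$
and $\Delta=(a^2+b^2-c^2)/2ab=-\cos\gamma$. We fix $\gamma$ and put
$$\varphi=\frac{\pi u}{\gamma},\qquad \theta=\frac{\gamma}{\pi-\gamma},\qquad \beta=\frac1\theta .$$
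The weights are positive on the *physical segment* $0<\varphi<\pi$. The homogeneous Izergin formula and its Laplace representation [6] read
$$Z_N=\frac{(ab)^{N^2}}{\prod_{j<N}(j!)^2}\det\Big[\partial_u^{j+k}\frac{c}{ab}\Big]_{j,k=0}^{N-1},\qquad \frac c{ab}=\frac\pi\gamma\int_{\mathbb R}e^{(2\varphi-\pi)y}m(y)\,dy,$$
where
$$m(y)=\frac{2\sinh\pi\beta y}{\sinh\pi(1+\beta)y}.$$
Let $H_N[m]=\det\big[\int y^{j+k}e^{(2\varphi-\pi)y}m(y)dy\big]_{j,k=0}^{N-1}$. For $m_0(y)=1/\cosh\pi y$, formula (3.2) below gives $H_N[m_0]=2^{-N(N-1)}(\sin\varphi)^{-N^2}\prod_{j<N}(j!)^2$. Hence, for $0<\operatorname{Re}\varphi<\pi$,
$$Z_N=F^{N^2}D_N(\varphi),\qquad F=\frac{\pi ab}{\gamma\sin\varphi}\ne0,\qquad D_N=\frac{H_N[m]}{H_N[m_0]}. \tag{2.1}$$
We use the theorem of [7] at one point only: there is a constant $C_\gamma>0$ such that
$$D_N(\pi/2)=C_\gamma N^\kappa(1+o(1)),\qquad \kappa=\frac1{12}-\frac1{6\beta(1+\beta)}. \tag{2.2}$$

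Introduce
$$h(s)=\sqrt{\frac{2\beta}{1+\beta}}\left(\frac{\beta^\beta}{(1+\beta)^{1+\beta}}\right)^{s}\frac{\Gamma(1+(1+\beta)s)}{\Gamma(1+\beta s)},\qquad h^0(s)=\frac{\Gamma(\frac12+s)}{\sqrt\pi},$$
and $h_\pm(y)=h(\mp iy)$, $h^0_\pm(y)=h^0(\mp iy)$. Then $m=h_+h_-$ and $m_0=h^0_+h^0_-$. For large $s$ with $\operatorname{Re}s\ge0$, Stirling's formula gives
$$h^0(s)=\sqrt2\,(s/e)^s\big(1+O(s^{-1})\big),\qquad \frac{h(s)}{h^0(s)}=1+\frac{\kappa}{2s}+O(s^{-2}). \tag{2.3}$$

The zeros of $m$ are simple and lie at $y=\pm is$, $s\in\Lambda$, where
$$\Lambda=\{s_1<s_2<\cdots\}=\{\theta,2\theta,3\theta,\dots\}\setminus\mathbb Z .$$
Thus $\Lambda$ is empty precisely when $\theta$ is an integer, that is, when $\Delta=\cos(\pi/n)$ with $n=\theta+1$. For $s\in\Lambda$ we put
$$\rho_s=\frac{\theta\sin\pi s}{2\pi}\,h(s)^2\neq0,\qquad\text{so that}\qquad \frac{h(s)^2}{m'(\pm is)}=\pm i\rho_s. \tag{2.4}$$

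Let $\mathcal I\subset(0,\pi)$ be any closed interval symmetric about $\pi/2$, and let
$$\Omega=\{\varphi:\ \operatorname{Re}\varphi\in\mathcal I,\ |\operatorname{Im}\varphi|\le\epsilon\},\qquad \xi=2N\sin\varphi .$$
We shall choose a small $\delta>0$, and then $\epsilon>0$ small in terms of $\delta$. Both are independent of $N$. All estimates are uniform in $\varphi\in\Omega$ for large $N$. The constants $C$ and $C_1$ depend only on $\gamma$ and $\mathcal I$.

## 3. Fredholm determinant

We start with the weight $m_0$. The Meixner–Pollaczek polynomials are defined by
$$\sum_{n\ge0}p_n(y)t^n=(1-te^{i\varphi})^{-1/2+iy}(1-te^{-i\varphi})^{-1/2-iy}, \tag{3.1}$$
and their leading coefficients are $k_n=(2\sin\varphi)^n/n!$. Integrating (3.1) with the help of $\int e^{(2\psi-\pi)y}m_0\,dy=1/\sin\psi$, we get
$$\int_{\mathbb R}p_n(y)e^{(2\psi-\pi)y}m_0(y)\,dy=\frac{\sin^n(\psi-\varphi)}{\sin^{n+1}\psi}. \tag{3.2}$$
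Differentiation at $\psi=\varphi$ shows that the $p_n$ are orthogonal, with squared norm $1/\sin\varphi$. Put
$$q_n(y)=\frac1{2\pi i}\int_{\mathbb R}\frac{p_n(t)e^{(2\varphi-\pi)t}m_0(t)}{t-y}\,dt,\qquad X^0=\begin{pmatrix}p_N&q_N\\p_{N-1}&q_{N-1}\end{pmatrix}e^{(\varphi-\pi/2)y\sigma_3},$$
where $\sigma_3=\operatorname{diag}(1,-1)$. On the real axis $X^0_+=X^0_-\left(\begin{smallmatrix}1&m_0\\0&1\end{smallmatrix}\right)$. At infinity
$$X^0=\big(I+X_1y^{-1}+\cdots\big)\operatorname{diag}\Big(k_N,\frac{i}{\pi Nk_N}\Big)\,y^{N\sigma_3}e^{(\varphi-\pi/2)y\sigma_3},$$
and both off-diagonal entries of $X_1$ equal $N/(2\sin\varphi)$. The jump does not depend on $\varphi$, so Liouville's theorem gives $\det X^0=i/\pi N$ and
$$\partial_\varphi X^0=\left[y\sigma_3+\frac N{\sin\varphi}\begin{pmatrix}\cos\varphi&-1\\1&-\cos\varphi\end{pmatrix}\right]X^0. \tag{3.3}$$

The unimodular matrices
$$T_+=\begin{pmatrix}1/h_+&0\\1/h_-&h_+\end{pmatrix},\qquad T_-=\begin{pmatrix}1/h_+&-h_-\\1/h_-&0\end{pmatrix}$$
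satisfy $T_+=T_-\left(\begin{smallmatrix}1&m\\0&1\end{smallmatrix}\right)$. Define $T^0_\pm$ in the same way from $h^0$. Since $h^0$ has no zeros, the matrix
$$\Psi^0=X^0(T_\pm^0)^{-1}=\begin{pmatrix}B_N&A_N\\B_{N-1}&A_{N-1}\end{pmatrix},\qquad \pm\operatorname{Im}y>0,$$
is entire in $y$. For small $z$ define $\vartheta(z)$ by $\cos\vartheta=\cos\varphi+z\sin\varphi$, $\vartheta(0)=\varphi$.

**Lemma 1.** *There is $\delta_0>0$ such that for $|y|\le\delta_0N$*
$$A_{N-1}=\frac{e^{i\pi/4}}{\sqrt\pi}\,e^{-i(N-1/2)\varphi}\,\xi^{-1/2+iy}\,e^{O((1+|y|^2)/N)},\qquad \frac{A_N}{A_{N-1}}=e^{-i\vartheta(y/N)}+O(N^{-1}).$$
*The same formulas hold for $B$ with $i$ replaced by $-i$.*

The proof is in the Appendix. In particular,
$$\Psi^0=\Pi\operatorname{diag}(B_{N-1},A_{N-1}),\qquad \Pi=\begin{pmatrix}e^{i\vartheta(y/N)}&e^{-i\vartheta(y/N)}\\1&1\end{pmatrix}+O(N^{-1}), \tag{3.4}$$
where $\Pi$ is analytic and $\Pi^{\pm1}$ are bounded.

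We now pass from $m_0$ to $m$. Let $\delta<\delta_0/4$, and choose $r\in\theta(\mathbb Z+\frac12)$ with $\delta N\le r<\delta N+\theta$. The contour $\Sigma$ consists of the circle $|y|=r$, oriented clockwise, and the real rays $|y|>r$, oriented to the right. On the upper and lower semicircles, and on the rays, respectively, define
$$J=\Psi^0T_\pm(T^0_\pm)^{-1}(\Psi^0)^{-1},\qquad J=X^0_-\begin{pmatrix}1&m\\0&1\end{pmatrix}(X^0_+)^{-1}.$$

**Lemma 2.** *For suitable $\delta$ and $\epsilon$ there is $c_1>0$ such that $J=I+O(e^{-c_1|y|})$ on the rays, while on the circle*
$$J=I-\frac{i\kappa}{2y}\,\Pi\sigma_3\Pi^{-1}+O(N^{-2}). \tag{3.5}$$

*Proof.* Write $y=y_1+iy_2$ and $c_0=2\pi\min(1,\beta)$. The contour stays at distance at least $\theta/2$ from the zeros of $\sinh\pi\beta y$. Therefore on $\Sigma$
$$\Big|\frac1m-\frac1{m_0}\Big|=\Big|\frac{\sinh\pi(1-\beta)y}{2\sinh\pi\beta y}\Big|\le Ce^{(\pi-c_0)|y_1|}. \tag{3.6}$$

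On the upper semicircle
$$\Pi^{-1}J\,\Pi=\begin{pmatrix}h^0_+/h_+&0\\ \chi&h_+/h^0_+\end{pmatrix},\qquad \chi=h_+h^0_+\Big(\frac1m-\frac1{m_0}\Big)\frac{A_{N-1}}{B_{N-1}}.$$
From (2.3) and the inequality $\psi\cos\psi\le\sin\psi$ on $[0,\pi/2]$ we obtain $|h_+h_+^0|\le Cr^{2y_2}e^{-\pi|y_1|}$. Together with Lemma 1 this gives
$$|\chi|\le C\exp\big\{-c_0|y_1|-2y_2\log(|\xi|/r)+C(\delta r+\epsilon N)\big\}.$$
For small $\delta$ and $\epsilon\ll\delta$ the right side is $O(e^{-c_0r/2})$. The diagonal entries now give (3.5) by (2.3). On the lower semicircle the diagonal is $(h_-/h^0_-,\,h^0_-/h_-)$, with the same expansion. The only other nonzero entry is $h_-h_-^0(1/m-1/m_0)B_{N-1}/A_{N-1}$, and it is bounded in the same way.

On the rays, the entries of $J-I$ are, up to unimodular factors,
$$\pi N(m-m_0)\,e^{(2\varphi-\pi)y}p_np_{n'},\qquad n,n'\in\{N-1,N\}.$$
By (3.6), $|m-m_0|\le Ce^{-(\pi+c_0)|y|}$. To bound $p_n$, apply Cauchy's inequality to (3.1) on the circle $|t|=e^{-\sqrt\epsilon}$. For real $\varphi$ the argument of $(1-te^{-i\varphi})/(1-te^{i\varphi})$ lies in $(-\varphi,\pi-\varphi)$. An imaginary part of $\varphi$ of size at most $\epsilon$ changes it by $O(\sqrt\epsilon)$. Hence
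$$|p_n(y)e^{(\varphi-\pi/2)y}|=O\big(e^{\pi|y|/2+C\sqrt\epsilon(N+|y|)}\big).$$
Since $|y|\ge\delta N$, it suffices to take $\sqrt\epsilon\ll\delta$. ∎

Consider the problem $R_+=R_-J$ on $\Sigma$, with $R(\infty)=I$. After rescaling $y$ by $r$, the contour is fixed and $J-I=O(N^{-1})$ in $L^1\cap L^\infty$. The problem is therefore solved by a convergent Neumann series [13], and $R$ is analytic in $\varphi$. The jumps are analytic and compatible at $y=\pm r$, so $R$ is bounded. Also $\det R=1$.

In the original variable, $R_--I$ and $J-I$ are $O(N^{-1/2})$ in $L^2(\Sigma)$. The representation
$$R(y)=I+\frac1{2\pi i}\int_\Sigma \frac{R_-(J-I)}{t-y}\,dt$$
then gives
$$R-I,\ \partial_yR=O(N^{-1/2})\quad(|y|\le r-\theta/2),\qquad R-I=O(N^{-1})\quad(|y|\le r/2). \tag{3.7}$$
At infinity $R=I+R_1/y+O(y^{-2})$. Taking the residue of (3.5) at $y=0$, we find
$$(R_1)_{11}=-\frac{i\kappa}2\big(\Pi\sigma_3\Pi^{-1}\big)_{11}\Big|_{y=0}+O(N^{-1})=-\frac\kappa2\cot\varphi+O(N^{-1}). \tag{3.8}$$

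Let $\tilde B,\tilde A$ be the columns of $\tilde\Psi=R\Psi^0$ in the disc $|y|<r$. Put $\tilde X=RX^0$ outside the disc and $\tilde X=\tilde\Psi T_\pm$ in its two halves. Then $\tilde X$ has no jump on the circle and has the jump $\left(\begin{smallmatrix}1&m\\0&1\end{smallmatrix}\right)$ on the real axis. It has poles at the points of
$$\mathcal S=\{\pm is:\ s\in\Lambda,\ s<r\}.$$
The matrix $\partial_\varphi\tilde X\,\tilde X^{-1}$ has no jumps. In the disc it equals $\partial_\varphi\tilde\Psi\,\tilde\Psi^{-1}$, so it is entire, and by (3.3) it is $y\sigma_3+O(1)$ at infinity. Thus
$$\partial_\varphi\tilde\Psi=(y\sigma_3+U)\tilde\Psi, \tag{3.9}$$
with $U$ traceless and independent of $y$.

For two-component vectors write $[v,v']=v_1v_2'-v_2v_1'$. Put $v_{is}=\tilde A(is)$, $v_{-is}=\tilde B(-is)$ and $\rho_x=\rho_{|x|}$. We define an operator on $\ell^2(\mathcal S)$, of integrable type in the sense of [14], by
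$$W_{xx'}=\pi N\rho_x\,\frac{[v_x,v_{x'}]}{x-x'}, \tag{3.10}$$
with l'Hôpital's rule on the diagonal.

Its minors are easy to estimate. Let $e_x$ be the column of $R\Pi$ proportional to $v_x$. By (3.4) and Lemma 1, $W$ is diagonally similar to the matrix $w_xK_{xx'}$, where
$$K_{xx'}=\frac{[e_x,e_{x'}]}{x-x'},\qquad w_{\pm is}=\pm\frac{ie^{\pm i\varphi}}{2\sin\varphi}\,\rho_s\,e^{\mp2iN\varphi}\,\xi^{-2s}\,e^{O((1+s^2)/N)}. \tag{3.11}$$
By (3.7), $|K_{xx'}|\le C$, and by (2.3), $|\rho_s|\le Cs^{2s}$. For a set $S\subset\mathcal S$ of $n$ points, Hadamard's inequality gives $|\det K_S|\le(C\sqrt n)^n$, while $\sum_{x\in S}|x|\ge\theta n^2/4$. Hence
$$|\det W_S|\le\prod_{x\in S}\nu_x,\qquad \nu_{\pm is}=e^{\pm2N\operatorname{Im}\varphi}\,(C_1s/N)^{2s}. \tag{3.12}$$
We take $\delta$ so small that $C_1r/N\le e^{-2}$. Then
$$\partial_s\log(C_1s/N)^{2s}\le-2\qquad(0<s\le r). \tag{3.13}$$
In particular, summing the principal minors, we see that $\det(I+W)=1+O(N^{-2\theta})$ for real $\varphi$.

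**Theorem 1.** *For $\varphi\in\Omega$ and large $N$,*
$$Z_N=F^{N^2}E_N(\varphi)\det(I+W), \tag{3.14}$$
*where $E_N$ is analytic, has no zeros, and satisfies $E_N=C_\gamma(N\sin\varphi)^\kappa(1+o(1))$ uniformly in $\Omega$.*

*Proof.* Let first $\varphi$ be real. We remove the poles of $\tilde X$ by passing to $X=L\tilde X$, where the rational matrix $L=I+L_1/y+\cdots$ acts on vectors as
$$L(y)f=f+\sum_{x\in\mathcal S}\frac{[f,v_x]}{y-x}\,\ell_x .$$
Near $x=is$ the columns of $X$ are $L\tilde B/h_++L\tilde A/h_-$ and $h_+L\tilde A$. The vector $L\tilde A$ is regular at $x$. The residue of $L\tilde B$ is $i\ell_x/\pi N$, because $[\tilde B,\tilde A]=i/\pi N$. By (2.4), the residue of $1/h_-$ is $i\rho_s/h(s)$. So $X$ is regular at $x$ if and only if $\ell_x=-\pi N\rho_x(L\tilde A)(x)$. At $x=-is$ the same computation applies with $\tilde A$ and $\tilde B$ interchanged. Together these conditions read
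$$\ell_x+\sum_{x'}W_{xx'}\ell_{x'}=-\pi N\rho_xv_x, \tag{3.15}$$
and this system is solvable since $\det(I+W)\neq0$.

The resulting $X$ is analytic off the real axis, has the jump $\left(\begin{smallmatrix}1&m\\0&1\end{smallmatrix}\right)$, and satisfies
$$X(X^0)^{-1}=I+(L_1+R_1)/y+O(y^{-2}).$$
By [9], $k_N^{-1}e^{-(\varphi-\pi/2)y}X_{11}$ is the monic orthogonal polynomial of degree $N$ for the weight $e^{(2\varphi-\pi)y}m$. By Heine's formula, its coefficient of $y^{N-1}$ is $-\frac12\partial_\varphi\log H_N[m]$. Comparing with $p_N$, we obtain
$$\partial_\varphi\log D_N=-2(L_1)_{11}-2(R_1)_{11}.$$

On the other hand, (3.9) implies
$$\partial_\varphi W_{xx'}=\pi N\rho_x\,(v_{x,1}v_{x',2}+v_{x,2}v_{x',1}).$$
The matrix $(I+W)^{-1}\operatorname{diag}(\rho_x)$ is symmetric, so (3.15) gives
$$\partial_\varphi\log\det(I+W)=-2\sum_x\ell_{x,1}v_{x,2}=-2(L_1)_{11}.$$
Therefore (3.14) holds on $\mathcal I$ with
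$$E_N(\varphi)=E_N(\pi/2)\exp\Big(-2\int_{\pi/2}^\varphi(R_1)_{11}\,d\varphi'\Big).$$
By analyticity it holds in $\Omega$. The asymptotics of $E_N$ follows from (3.8) and (2.2). ∎

## 4. Asymptotics and zeros

Suppose that $\Lambda$ is not empty. Put $\alpha_0=0$, $G_0=1$ and, for $k\ge1$,
$$\alpha_k=k^2+2\sum_{j=1}^ks_j,\qquad G_k=(-1)^{k(k+1)/2}\prod_{j=1}^k\rho_{s_j}\prod_{1\le j<l\le k}(s_l-s_j)^2 .$$
All $G_k$ are real and nonzero. We also write
$$d_k=\alpha_k-\alpha_{k-1}=2k-1+2s_k\quad(k\ge1),\qquad \Theta_k=G_{|k|}\,e^{-2ikN\varphi}\,\xi^{-\alpha_{|k|}}\quad(k\in\mathbb Z).$$

**Theorem 2.** *Let $M$ be a positive integer and $\tau=\min(1,2\theta)$. Uniformly for $\operatorname{Re}\varphi\in\mathcal I$ and $|\operatorname{Im}\varphi|\le M\log N/N$,*
$$\det(I+W)=\sum_{k=-M}^M\Theta_k+O\Big(N^{-\tau}\max_{|k|\le M}|\Theta_k|\Big). \tag{4.1}$$

*Proof.* We use the expansion $\det(I+W)=\sum_{S}\det W_S$. By (3.13), $\sum_{|x|\ge T}\nu_x=O(N^{2M-2T})$ for each fixed $T>0$. Taking $T=M$ shows that $\prod_x(1+\nu_x)$ is bounded by a fixed power of $N$. By (3.12), the sets containing a point with $|x|\ge T$ contribute at most
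$$\sum_{|x|\ge T}\nu_x\,\prod_x(1+\nu_x).$$
This is $O(N^{-1})$ if $T$ is large enough. Since $\Theta_0=1$, it remains to consider finitely many fixed sets $S$.

For $x,x'$ in the upper half-plane, (3.4) and (3.7) give $K_{xx'}=N^{-1}\mathcal K(x/N,x'/N)$. Here $\mathcal K$ is analytic in a fixed bidisc about the origin, and there
$$\mathcal K(z,z')=\frac{\zeta-\zeta'}{z-z'}+O(N^{-1})=-\frac{2\sin\varphi\;\zeta\zeta'}{1-\zeta\zeta'}+O(N^{-1}),\qquad \zeta=e^{-i\vartheta(z)},\quad\zeta'=e^{-i\vartheta(z')}. \tag{4.2}$$
A minor of order $j$ of $\mathcal K$ is divisible by the Vandermonde determinants of both sets of arguments, and the quotient is bounded. Hence every minor of order $j$ of this block of $K$ is $O(N^{-j^2})$. The same holds for the lower half-plane.

Let the number of upper points of $S$ exceed the number of lower points by $k\in\mathbb Z$. In the Laplace expansion of $\det K_S$, each term contains a minor of order at least $|k|$ of one of these two blocks. With (3.11) this gives
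$$\det W_S=O\Big(|e^{-2ikN\varphi}|\,N^{-k^2-2\sum_{x\in S}|x|}\Big). \tag{4.3}$$
For given $k\ge0$ the sum $\sum|x|$ is smallest for $S_k=\{is_1,\dots,is_k\}$. For any other set it is larger by at least $\theta$, so that set contributes $O(N^{-2\theta}|\Theta_k|)$.

To compute $\det W_{S_k}$, apply Cauchy's formula
$$\det\Big[\frac1{1-\zeta_j\zeta_l}\Big]=\frac{\prod_{j<l}(\zeta_l-\zeta_j)^2}{\prod_{j,l}(1-\zeta_j\zeta_l)}$$
to (4.2). At $z=0$ we have $\zeta=e^{-i\varphi}$, $d\zeta/dz=ie^{-i\varphi}$ and $1-\zeta^2=2ie^{-i\varphi}\sin\varphi$. The error term in (4.2) is analytic, so it remains $O(N^{-1})$ after division by the Vandermonde determinants. Thus
$$\det K_{S_k}=(2ie^{-i\varphi}\sin\varphi)^k\,\xi^{-k^2}\prod_{j<l}(is_l-is_j)^2\,\big(1+O(N^{-1})\big).$$
Multiplication by $\prod_j w_{is_j}$ gives $\det W_{S_k}=\Theta_k(1+O(N^{-1}))$. Negative $k$ are treated in the same way, with $i$ replaced by $-i$.

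Finally, $\Theta_{\pm(k+1)}/\Theta_{\pm k}=O(N^{2M-d_{k+1}})=O(N^{-1})$ for $k\ge M$. So the terms with $|k|>M$ are absorbed in the error. ∎

*Note.* For real $\varphi$ the terms $k=\pm1$ are the leading oscillating correction, which was studied in [7]. They provide a check. For $\gamma=\pi/3$ and $\varphi=\pi/2$ we have $s_1=1/2$, $h(1/2)^2=\pi/9$ and $G_1=-1/36$. Hence $\Theta_1+\Theta_{-1}=-(-1)^N/(72N^2)$. This equals the term $-27(-1)^N/(1944N^2)$ derived in [7] from the exact 3-enumeration of alternating sign matrices.

For $k\ge1$ and $l\in\mathbb Z$ put $\psi_{k,l}=\pi l/N$ if $G_kG_{k-1}<0$, and $\psi_{k,l}=\pi(l+\frac12)/N$ otherwise. For $0<\psi_{k,l}<\pi$ define
$$\varphi_{k,l}=\psi_{k,l}+\frac i{2N}\left(d_k\log(2N\sin\psi_{k,l})-\log\Big|\frac{G_k}{G_{k-1}}\Big|\right). \tag{4.4}$$
The zeros of $Z_N$ are symmetric under complex conjugation, so it is enough to describe the upper ones.

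**Theorem 3.** *(i) If $\Delta=\cos(\pi/n)$, $n=2,3,\dots$, then $Z_N$ has no zeros in $\Omega$ for large $N$. Moreover, uniformly in $\Omega$,*
$$Z_N=C_\gamma(N\sin\varphi)^\kappa F^{N^2}(1+o(1)). \tag{4.5}$$

*(ii) Let $\Delta\in(-1,1)$ take any other value, and fix a positive integer $M$. For large $N$, every zero with $\operatorname{Re}\varphi\in\mathcal I$ and $0\le\operatorname{Im}\varphi\le M\log N/N$ is simple and lies within $o(1/N)$ of a point $\varphi_{k,l}$ with $k\le M$. Conversely, for each fixed $k$, every $\varphi_{k,l}$ with $\psi_{k,l}\in\mathcal I$ has exactly one zero within such a distance.*

*(iii) Let $\mathcal N_N(\eta)$ be the number of zeros in the disc of radius $\eta$ about an interior point of $\mathcal I$. In case (ii), for every sufficiently small $\eta>0$,*
$$\lim_{N\to\infty}\frac{\mathcal N_N(\eta)}{N}=\infty,\qquad \limsup_{N\to\infty}\frac{\mathcal N_N(\eta)}{N^2}\le\frac{C\eta^2}{\log(1/\eta)}. \tag{4.6}$$

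*Proof.* In case (i) the set $\mathcal S$ is empty, and Theorem 1 gives the claim.

For (ii) we use Theorem 2 with $M$ and $\mathcal I$ enlarged. Put $t=2N\operatorname{Im}\varphi/\log N\ge0$. Then $|\Theta_k|$ is of order $N^{kt-\alpha_{|k|}}$. We have $d_1>1$ and $d_{k+1}-d_k>2$.

If $t$ is at distance at least $1$ from all $d_k$, one term of (4.1) exceeds all the others by a factor of order at least $N$. So there are no zeros. If $|t-d_k|\le1$, the two terms $\Theta_{k-1}$ and $\Theta_k$ dominate, and
$$\frac{\det(I+W)}{\Theta_{k-1}}=1+\Xi+O\big(N^{-\tau}(1+|\Xi|)\big),\qquad \Xi=\frac{G_k}{G_{k-1}}\,e^{-2iN\varphi}\xi^{-d_k}.$$
Hence $\Xi=-1+O(N^{-\tau})$ at any zero. Since $\partial_\varphi\log\Xi=-2iN+O(1)$, the solutions of $\Xi=-1$ are simple and lie within $O(N^{-2}\log N)$ of the points (4.4). By Rouché's theorem, each of them has exactly one zero of the determinant within distance $O(N^{-1-\tau})$. Finally, $d_k\le 2M+1$ forces $k\le M$. This proves (ii).

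For each fixed $k$, the $k$-th row has at least $\eta N/\pi$ zeros in the disc when $N$ is large. The number of rows is arbitrary, which proves the first part of (4.6).

For the second part, consider the concentric disc of radius $2\eta$ and put $s^*=4N\eta/\log(1/\eta)$. For small $\eta$ we have $C_1s^*/N\le\sqrt\eta$, and therefore $e^{4N\eta}(C_1s^*/N)^{2s^*}\le1$. By (3.13), the sum of $\nu_x$ over $|x|\ge s^*$ is bounded. There are at most $2s^*/\theta$ other points, and $\nu_x\le e^{4N\eta}$ for each of them. Thus
$$\log|\det(I+W)|\le\sum_x\log(1+\nu_x)\le\frac{CN^2\eta^2}{\log(1/\eta)}+O(N).$$
At the centre of the disc the determinant tends to $1$. Jensen's formula completes the proof. ∎

## 5. Discussion

Unless $\Delta=\cos(\pi/n)$, Theorems 1 and 2 replace the Bleher–Fokin formula near the physical segment by
$$Z_N\simeq C_\gamma(N\sin\varphi)^\kappa F^{N^2}\sum_kG_{|k|}\,e^{-2ikN\varphi}(2N\sin\varphi)^{-\alpha_{|k|}},$$
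in the sense of (4.1). Each harmonic is negligible on the real axis and becomes dominant in its own strip. We add three remarks.

First, the width of the region where (4.5) holds is now known. By (4.1), the formula is valid as long as $e^{2N|\operatorname{Im}\varphi|}=o(N^{d_1})$, where $d_1=(\pi+\gamma)/(\pi-\gamma)$. It fails at the first row of zeros, where $e^{2N|\operatorname{Im}\varphi|}$ is of order $N^{d_1}$. So it extends to a fixed complex neighbourhood exactly for $\Delta=\cos(\pi/n)$. These values include the free fermion point and the ice point.

Second, the pattern of zeros depends on the arithmetic of $\gamma$. The number of rows below the height $M\log N/N$, that is, the number of $k$ with $d_k<2M$, grows as $\varrho M$ when $M\to\infty$. The definition of $\Lambda$ gives
$$\varrho=1-\frac\gamma\pi\quad\text{for irrational }\frac\gamma\pi,\qquad \varrho=\frac{Q-P-1}{Q-1}\quad\text{for }\frac\gamma\pi=\frac PQ\text{ in lowest terms}.$$
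This function is discontinuous at every rational point, although $F$ and $\kappa$ are analytic in $\gamma$. A related dependence on roots of unity was conjectured by Stéphan [15] for the real-time return probability of a domain wall in the $XXZ$ chain.

Third, the accumulation of zeros does not signal a phase transition. By (4.6), their number per lattice site and per unit area tends to zero as one approaches the real axis. We have not proved a matching lower bound of order $N^2$. That would require control of the minors of $W$ of order proportional to $N$, and it would show that the limiting free energy itself differs from $\log|F|$ at complex points arbitrarily close to the physical segment. The value of the constant $C_\gamma$ is not computed here, and the zeros do not depend on it.

## Appendix. Proof of Lemma 1

Put $\mu=\frac12-iy$ and $\omega=e^{-2i\varphi}$. For $\operatorname{Im}y>0$, insert $(t-y)^{-1}=i\int_0^\infty e^{-i\lambda(t-y)}d\lambda$ into the definition of $q_n$ and use (3.2) with $\psi=\varphi-i\lambda/2$. The substitution $x=e^{-\lambda}$ gives
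$$q_n=\frac i\pi\,e^{-i(n+1)\varphi}\int_0^1\frac{x^{\mu-1}(1-x)^n}{(1-\omega x)^{n+1}}\,dx .$$
Since $A_n=e^{-(\varphi-\pi/2)y}q_n/h^0_+$, Euler's integral and Pfaff's transformation yield
$$A_n=\frac{e^{i\pi/4}}{\sqrt\pi}\,\frac{e^{-i(n+1/2)\varphi}\,n!}{(2\sin\varphi)^{\mu}\,\Gamma(n+1+\mu)}\,f_n(\omega),\qquad f_n={}_2F_1\Big(\mu,\mu;n+1+\mu;\frac{\omega}{\omega-1}\Big). \tag{A.1}$$
This extends to the lower half-plane by analyticity.

Define $g(\omega)$ by $A_N/A_{N-1}=e^{-i\varphi}(1+g)$. It is analytic near $\omega=0$, and $g(0)=-\mu/(N+\mu)$. The vector $(A_N,A_{N-1})$ satisfies (3.3). In the variable $\omega$ this gives
$$g+\frac\omega N\,g'=\Phi(\omega,g):=-\frac\mu N(1+g)+\frac{\omega}{1-\omega}\,g^2,\qquad \frac{f_{N-1}'}{f_{N-1}}=-\frac{\mu+Ng}{1-\omega}. \tag{A.2}$$
For solutions analytic at the origin, the first equation is equivalent to
$$g(\omega)=\int_0^1\Phi\big(t\omega,g(t\omega)\big)\,Nt^{N-1}\,dt .$$

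Choose a bounded domain $\mathcal U$, star-shaped about $0$, which contains the image of $\Omega$ and whose closure avoids $1$. This is possible because $0<\operatorname{Re}\varphi<\pi$. If $|\mu|/N$ is small, the integral operator is a contraction of the ball $\sup|g|\le2|\mu|/N$ in the space of bounded analytic functions on $\mathcal U$. The same is true on a small disc about $0$, where our $g$ lies in this ball. (The case $\mu=0$ follows by continuity.) So $g$ coincides with the fixed point near $0$, and hence on all of $\mathcal U$.

It follows that $g=-\mu/N+O(|\mu|^2/N^2)$. Since $f_{N-1}(0)=1$, the second equation in (A.2) gives $\log f_{N-1}=O(|\mu|^2/N)$. Moreover,
$$\frac{(N-1)!}{\Gamma(N+\mu)}=N^{-\mu}e^{O((1+|\mu|^2)/N)}.$$
Substitution into (A.1) proves the first formula of the lemma.

By Cauchy's inequality, $g'=O(1)$ on compact subsets of $\mathcal U$. Hence $g=\Phi(\omega,g)+O(N^{-1})$. In terms of $\zeta=e^{-i\varphi}(1+g)$ this reads
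$$\zeta+\zeta^{-1}=2\Big(\cos\varphi+\frac yN\sin\varphi\Big)+O(N^{-1}).$$
As $\zeta$ is close to $e^{-i\varphi}$, the second formula follows.

Finally, (3.1) gives $p_n(-y;\pi-\varphi)=(-1)^np_n(y;\varphi)$. Therefore $B_n(y;\varphi)=(-1)^nA_n(-y;\pi-\varphi)$, which proves the statements about $B$. ∎
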